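\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coexistence in the Ziff--Gulari--Barshad model]
{Coexistence in the Ziff--Gulari--Barshad model on lattices of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ziff--Gulari--Barshad model of a catalytic surface. Monomers
(CO) and dimers (O$_2$) land on vacant sites, they do not move, and neighboring
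particles of opposite types react instantaneously. We prove that the model has a
reactive phase on the nearest-neighbor lattice $\Z^d$ for all large $d$, and in
every dimension, the plane included, when the range is large. More precisely, if
$D$ is the degree of the lattice and $p$ is the fraction of CO in the gas, there
is coexistence for $700\sqrt{\log D/D}\le p\le p_0$, where $p_0>0$ does not depend
on $D$. We also show that coexistence requires $1/(D+1)\le p<2/3$, so these
systems undergo at least two phase transitions. The nearest-neighbor square
lattice is not covered by the coexistence theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1986 Ziff, Gulari and Barshad \cite{ZGB} proposed a particle system (the ZGB
model in the sequel) for the oxidation of carbon monoxide on a catalyst. A molecule
of CO needs one vacant site in order to land, a molecule of O$_2$ needs two adjacent
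vacant sites, and as soon as a CO and an oxygen atom are neighbors they react and
leave the surface. The only parameter is the fraction $p$ of CO in the gas. A surface
covered by a single species is absorbing and is said to be \emph{poisoned}. The
simulations of \cite{ZGB} on the square lattice show oxygen poisoning for $p<0.389$,
CO poisoning for $p>0.525$, and a \emph{reactive phase} in between, where the two
species coexist. The model has since become a standard example of a nonequilibrium
phase transition (see the review \cite{Hin}).

Much less has been proved. Systems in which all the molecules are monomers were
studied in \cite{GS,MS,SS}; with two species and unequal arrival rates there is no
coexistence. For dimers, Durrett and Swindle \cite{DS} proved oxygen poisoning for
small $p$ and ruled out coexistence for $p\ge2/3$. Coexistence has been obtained after
changing the mechanism. Bramson and Neuhauser \cite{BN1,BN2} replace the dimer by an
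$N\times N$ polymer with $N$ large. Durrett and Swindle \cite{DS} keep the dimer, but
make the reaction rate finite and add fast stirring, so that the system is close to a
pair of reaction-diffusion equations. Finding an interval of coexistence without these
changes is Problem~5 in Durrett's Wald lecture \cite{Dur}, where it is stated for the
square lattice. To our knowledge, the existence of a reactive phase for dimers with
instantaneous reaction has not been proved on any lattice.

The purpose of this paper is to prove it on lattices of large degree, with the rules
of \cite{ZGB} left as they are. We treat the nearest-neighbor lattice $\Z^d$ for large
$d$, and the lattice $\Z^d$ with range $R$ for every $d\ge1$ and large $R$. In both
cases the interval of coexistence has length bounded away from zero and its left
endpoint tends to zero. Our method does not reach the nearest-neighbor square lattice.

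The process is not attractive and no dual is known. Moreover, a large degree does not
average the rates, because one CO molecule prevents oxygen from sticking anywhere in
its neighborhood. We exclude the two kinds of poisoning separately, by local estimates
which hold whatever happens outside the region under consideration.

On a surface covered by oxygen the vacancies behave like a branching random walk with
pairwise annihilation. As in the approximation of branching random walks by truncated
ones (see \cite{Zuc}), we only follow a bounded number of particles in each cell of a
sequence indexed by $\Z$, and we use a block argument in the spirit of \cite{BD}.
The new difficulty is that the vacancies in a cell can be annihilated from outside.
We construct finite cells, by means of tournaments, for which almost every outside
vacancy creates many more vacancies in the cell than it destroys.

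CO poisoning is the harder question on the nearest-neighbor lattice. Instead of
growing a reactive region from a finite seed, we show that regions of CO are eroded
from two opposite diagonal directions, and we apply a contour argument due to Toom
\cite{Toom}. The property which propagates from one diagonal layer to the next is a
lower bound on the time integral of the rate at which a CO molecule is removed.

The paper is organized as follows. Section~\ref{sec:model} contains the definition of
the process, the coexistence theorem (Theorem~\ref{th:main}) and a necessary condition
for coexistence (Proposition~\ref{pro:nec}). Section~\ref{sec:tools} provides a
deviation estimate and a contour estimate. Oxygen poisoning is excluded in
Section~\ref{sec:oxygen} and CO poisoning in Section~\ref{sec:CO}, whose central
result is Lemma~\ref{lem:key}. In Section~\ref{sec:stationary} we pass to stationary
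measures and complete the proofs. Some open questions are collected in
Section~\ref{sec:final}.

\section{The dynamics and the main results}\label{sec:model}

\subsection{The process}

We consider the graph on $\Z^d$ in which $x\sim y$ if and only if $y-x\in\cN$, where
either
\begin{itemize}
\item $\cN=\{\pm e_1,\dots,\pm e_d\}$ (the \emph{nearest-neighbor} case, in which we
put $R:=1$), or
\item $\cN=\{x\in\Z^d:0<\|x\|_\infty\le R\}$ for an integer $R\ge1$ (the
\emph{spread-out} case).
\end{itemize}
The degree is $D:=|\cN|$, and distances are graph distances. Each site is in one of
the states $0$ (vacant), $A$ (carbon monoxide) and $B$ (oxygen). The state space
consists of the configurations $\eta$ in which no $A$ is adjacent to a $B$. We write
$a(x)$, $b(x)$ and $v(x)$ for the numbers of neighbors of $x$ in the states $A$, $B$
and $0$.

To \emph{drop} a particle of type $A$ or $B$ on a vacant site $x$ means the following.
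If $x$ has neighbors of the opposite type, one of them, chosen uniformly, becomes
vacant, and $x$ stays vacant. Otherwise $x$ takes the type of the particle. Given
$p\in(0,1)$, let
\[
\eps:=\frac{p}{2(1-p)},\qquad \lambda:=\eps D .
\]
The transitions of the ZGB model are these:
\begin{enumerate}
\item for every vacant site $x$, at rate $1$, an $A$ is dropped on $x$;
\item for every ordered pair $(x,x')$ of adjacent vacant sites, at rate
$1/(2\lambda)$, a $B$ is dropped on $x$ and then a $B$ is dropped on $x'$.
\end{enumerate}
Multiplying all rates by $p$ gives the usual normalization: a site receives CO at rate
$p$ and, together with a uniformly chosen neighbor, O$_2$ at rate $1-p$.

Note that $B$'s are dropped on a vacant site $x$ at rate $v(x)/\lambda\le1/\eps$. A
transition changes at most two sites, which are at distance at most $3$. The rates are
bounded and of finite range, so they define a Feller process (see \cite{Lig}). It can
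be built from independent Poisson clocks attached to the sites and to the ordered
pairs. We denote its generator by $\cL$.

Unless otherwise stated, $\{\eta_t\}$ starts from the configuration in which all sites
are vacant. It is convenient to set $\eta_t:=\eta_0$ for $t<0$, all rates being zero at
negative times. The natural filtration is $\{\cF_t\}$.

\subsection{Coexistence}

\begin{defn}
There is \emph{coexistence} if there is a translation invariant stationary probability
measure under which, almost surely, each of the states $0,A,B$ is taken by infinitely
many sites.
\end{defn}

\begin{teo}\label{th:main}
Consider the condition
\begin{equation}\label{eq:window}
700\sqrt{\frac{\log D}{D}}\le p\le p_0 .
\end{equation}
\begin{enumerate}
\item There are absolute constants $p_0>0$ and $d_0$ such that, for $d\ge d_0$, the
nearest-neighbor model on $\Z^d$ has coexistence whenever \eqref{eq:window} holds.
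\item For every $d\ge1$ there are $p_0=p_0(d)>0$ and $R_0(d)$ such that, for
$R\ge R_0(d)$, the spread-out model on $\Z^d$ has coexistence whenever
\eqref{eq:window} holds.
\end{enumerate}
In both cases the process started from the vacant surface satisfies
$\liminf_{t\to\infty}\pr(\eta_t(0)=0)>0$.
\end{teo}

The next result shows that there is a phase without coexistence on each side of the
interval \eqref{eq:window}. Its upper bound is the one of \cite[Theorem 1]{DS}.

\begin{pro}\label{pro:nec}
For all $d$ and $R$, coexistence implies $\frac1{D+1}\le p<\frac23$.
\end{pro}

\section{Technical tools}\label{sec:tools}

\subsection{Counters}

We say that a process is \emph{supported by} a finite set $W\subset\Z^d$ if it jumps
only at transitions which change a site of $W$. Let $Z^1,\dots,Z^j$ be nonnegative
supermartingales of finite variation, supported by sets at mutual distances larger
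than $3$. No two of them jump at the same time. By integration by parts their product
is a nonnegative local supermartingale, hence
\begin{equation}\label{eq:product}
Z^1\cdots Z^j\ \text{ is a supermartingale.}
\end{equation}

A \emph{counter} on a deterministic interval $[s,s']$ is a nondecreasing pure jump
process $N$ with $N_s=0$, supported by a finite set, whose increment at a transition
lies in $[0,4]$ and is determined by the transition and by the past. Its
\emph{intensity} is the sum, over the possible transitions, of the rate times the
increment. Its \emph{compensator} $\Lambda_t$ is the integral of the intensity over
$[s,t]$. The counter is \emph{$u$-regular} if
\[
\tfrac12\Lambda_t-u\le N_t\le2\Lambda_t+u\qquad\text{for all }t\in[s,s'].
\]

\begin{lem}\label{lem:counter}
Let $W_1,\dots,W_j$ be finite sets at mutual distances larger than $3$. For each $i$
consider a family of at most $J$ counters supported by $W_i$, on intervals contained in
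$[s,\infty)$. The conditional probability, given $\cF_s$, that each family contains a
counter which is not $u$-regular is at most $(2Je^{-u/8})^j$.
\end{lem}

\begin{proof}
For $0\le x\le1/2$ we have $e^x-1\le2x$ and $1-e^{-x}\ge x/2$. Therefore
$\exp((N-2\Lambda)/8)$ and $\exp((\Lambda/2-N)/8)$, kept constant outside the interval
of the counter, are supermartingales starting from $1$. Let $Z^i$ be the sum of these
processes over the $i$-th family, stopped when it reaches $[e^{u/8},\infty)$. Then
$Z^i_s\le2J$, and the final value of $Z^i$ is at least $e^{u/8}$ if the family contains
a counter which is not $u$-regular. Apply \eqref{eq:product} and Markov's inequality.
\end{proof}

\subsection{A contour estimate}

The following lemma is the case of two opposite directions in Toom's stability theorem
\cite{Toom}. The induction on connected components is taken from \cite{BS,Gacs} (see
also \cite{SST}). We give the proof because we need dependent errors and an explicit
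dependence on the dimension. Here $|\cdot|$ is the $\ell^1$ norm of $\Z^k$,
$\pi(x):=x_1+\dots+x_k$, and $0\in\N$.

\begin{lem}\label{lem:contour}
Let $k,r\ge1$ be integers and let $\{\cG_n\}_{n\in\Z}$ be a filtration. Consider two
random subsets of $\Z^k\times\N$, whose elements are called \emph{bad points} and
\emph{errors}. Assume the following.
\begin{enumerate}
\item No point $(x,0)$ is bad.
\item If $(x,n)$ is bad and is not an error, there are bad points $(x^+,n-1)$ and
$(x^-,n-1)$ with $|x^\pm-x|\le r$ and $\pi(x^-)<\pi(x)<\pi(x^+)$.
\item The errors at time $n$ are $\cG_n$-measurable. If $x^1,\dots,x^j$ are at mutual
$\ell^1$ distances larger than $r$, then
$\pr\big((x^1,n),\dots,(x^j,n)\text{ are errors}\,\big|\,\cG_{n-3}\big)\le\delta^{3j}$.
\end{enumerate}
Then every point is bad with probability at most
$2\delta\,\big(6(2k+1)^r\big)^{4r+4}$.
\end{lem}

\begin{proof}
At each time choose a maximal set of errors at mutual distances larger than $r$, and
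call its elements \emph{marks}. Assign to each error a mark with the same time, at
distance at most $r$. Define a graph on the bad points as follows. A bad point $\xi$
which is not an error is joined to two points $\xi^+,\xi^-$ given by (2), its
\emph{parents}. Two bad errors are joined if they have the same mark. Let $\Gamma_n$
be the subgraph induced by the bad points of time at most $n$. By a \emph{walk} we mean
a sequence in $\Z^k\times\N$ whose steps have length at most $r$ in space and at most
$1$ in time. We apply $\pi$ to a point through its space coordinate.

\smallskip
\noindent\emph{Claim.} If $\xi,\zeta$ have time $n$ and lie in the same component $C$
of $\Gamma_n$, there is a walk from $\xi$ to $\zeta$ with $l$ steps which visits $M\ge1$
distinct marks, each assigned to an error in $C$, and
\begin{equation}\label{eq:span}
\pi(\xi)-\pi(\zeta)+l\le(4r+4)M-(2r+2).
\end{equation}

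We use induction on $n$; there is nothing to prove for $n=0$. If $C$ contains an error
of time $n$, then $C$ consists of errors with a common mark. The walk from $\xi$ to
this mark and then to $\zeta$ satisfies \eqref{eq:span} with $l=2$ and $M=1$.

Otherwise each point of time $n$ in $C$ is joined in $\Gamma_n$ only to its parents.
Since $\xi^+$ and $\zeta^-$ belong to $C$, there are distinct components
$C_1,\dots,C_j\subset C$ of $\Gamma_{n-1}$ and points $\xi_i,\zeta_i\in C_i$ of time
$n-1$ such that $\xi_1=\xi^+$, $\zeta_j=\zeta^-$, and $\zeta_i,\xi_{i+1}$ are the two
parents of a point of time $n$ for each $i<j$. Concatenate the walks from $\xi_i$ to
$\zeta_i$ through these points, and add $\xi$ and $\zeta$ at the two ends. Then
$l=\sum_il_i+2j$. We can take $M=\sum_iM_i$, since bad errors with the same mark lie in
the same component. Moreover
\[
\pi(\xi)-\pi(\zeta)\le\pi(\xi_1)-\pi(\zeta_j)-2
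\le\sum_i\big(\pi(\xi_i)-\pi(\zeta_i)\big)+2r(j-1)-2 .
\]
Thus the left side of \eqref{eq:span} is at most $(4r+4)M-(2r+2)j+(2r+2)(j-1)$, which
proves the claim.

Taking $\xi=\zeta$, and repeating the last point if necessary, we see that a bad point
$\xi$ starts a walk with exactly $(4r+4)M$ points which visits $M$ distinct marks, for
some $M\ge1$. Put $H:=(6(2k+1)^r)^{4r+4}$. There are at most $H^M$ choices of the walk
and of the places of the marks in it. Marks with the same time are at distance larger
than $r$, and at least $M/3$ of the marks have times in one residue class modulo $3$.
By (3) and successive conditioning, the chosen points are all errors with probability
at most $\delta^M$. Finally $\min\{1,\sum_{M\ge1}(\delta H)^M\}\le2\delta H$.
\end{proof}

\section{Absence of oxygen poisoning}\label{sec:oxygen}

This section applies to both kinds of neighborhoods.

\subsection{Cells built from tournaments}

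Consider the Minkowski sum
\begin{equation}\label{eq:S}
S:=\sum_{s\in\cN}\{0,s\}+\sum_{\{s,s'\}\subset\cN}\{s,s'\},
\end{equation}
where the second sum is over the unordered pairs of distinct elements. For $y\in\Z^d$
let $\deg_S(y)$ be the number of neighbors of $y$ in $S$. The point of this choice is
part (2) of the next lemma. It fails for a box in the nearest-neighbor lattice, where a
corner has $d$ neighbors with a single neighbor in the box.

\begin{lem}\label{lem:tournament}
Let $x\in S$. Then
\begin{enumerate}
\item $\deg_S(x)\ge D/2$;
\item for every $M>0$, fewer than $2M$ neighbors $y$ of $x$ have $\deg_S(y)<M$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a representation of $x$ as in \eqref{eq:S}. Switching the choice in the summand
$\{0,s\}$ shows that $x+s\in S$ or $x-s\in S$. This gives (1).

Say that $s$ loses to $s'$ if the element chosen in the summand $\{s,s'\}$ is $s'$.
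In this case $x+s-s'\in S$, and this point is a neighbor of $x+s$ different from $x$.
Hence $\deg_S(x+s)$ is at least one plus the number of losses of $s$. Among any $j\ge1$
elements of $\cN$ there is one with at least $(j-1)/2$ losses. If all of them satisfy
$\deg_S(x+s)<M$, then $(j+1)/2<M$.
\end{proof}

\subsection{Survival of the vacancies}

Let $K:=12\log_2D$, and assume in the rest of this section that
\begin{equation}\label{eq:lambda}
6400KD\le\lambda^2\le D^2 .
\end{equation}
In particular $6400K\le\lambda\le D$. For $i\in\Z$ let $U_i$ be the number of sites of
$S+ie_1$ which are not in state $B$, and set
\[
f_i:=2^{-U_i},\qquad g_i:=4^{-U_i},\qquad \kappa:=\frac1{3D},\qquad
\vartheta:=D\,2^{-K}.
\]

\begin{lem}\label{lem:drift}
For every configuration, every $i\in\Z$ and both signs,
\[
\cL g_i\le\vartheta,\qquad \cL f_i\le\kappa(g_{i\pm1}-f_i)+\vartheta .
\]
\end{lem}

\begin{proof}
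We may take $i=0$, and we drop this index. Let $\beta^+$ be the rate at which $U$
increases; it always does so by one. Let $\beta^-$ be the sum over $x\in S$ of the rates
at which $x$ turns into $B$. Since $U$ decreases by one or two at a time,
\begin{equation}\label{eq:fg}
\cL f\le f\cdot\big(-\tfrac12\beta^++\tfrac32\beta^-\big),\qquad
\cL g\le g\cdot\big(-\tfrac34\beta^++\tfrac{15}2\beta^-\big).
\end{equation}
If $U>K$, use $\beta^-\le UD/\lambda$. Both right sides are then at most
$8(D/\lambda)K2^{-K}\le\vartheta/2$, and $\kappa f\le\vartheta/2$, so the lemma holds.

Suppose that $U\le K$. A site of $S$ in state $A$ would have at least $D/2>K$ neighbors
in $S$, none of them in state $B$. Hence the $U$ sites in question are all vacant. Let
$u(y)\le K$ be the number of vacant neighbors of $y$ in $S$. A vacant site removes each
of its $B$ neighbors at rate at least $1/D$, so
\[
\beta^+\ge\sum_{y\text{ vacant}}\frac{\deg_S(y)-u(y)}{D},\qquad
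\beta^-\le\sum_{x\in S\text{ vacant}}\frac{v(x)}\lambda
=\sum_{y\text{ vacant}}\frac{u(y)}\lambda .
\]
The terms with $y\in S$ and Lemma~\ref{lem:tournament}(1) give $\beta^+\ge U/4$. If
$\deg_S(y)\ge\lambda/160$, then by \eqref{eq:lambda}
\[
\frac{u(y)}\lambda\le\frac K\lambda\le\frac1{20}\cdot\frac{\lambda}{320D}
\le\frac1{20}\cdot\frac{\deg_S(y)-u(y)}D .
\]
By Lemma~\ref{lem:tournament}(2), the sum of $u(y)$ over the remaining sites $y$ is at
most $U\lambda/80$. Thus $\beta^-\le\beta^+/20+U/80\le\beta^+/10$, and \eqref{eq:fg}
yields
\[
\cL g\le0,\qquad \cL f\le-\beta^+f/3 .
\]
If $U_{\pm1}=0$, then $g_{\pm1}=1\ge f$ and we are done. If $U_{\pm1}\ge1$, it suffices
to check that $\beta^+\ge1/D$. This is clear if $U\ge1$. If $U=0$, take a site
$x\in S\pm e_1$ which is not in state $B$. Its neighbor $x\mp e_1\in S$ is in state $B$,
so $x$ is vacant and $\beta^+\ge1/D$.
\end{proof}

\begin{pro}\label{pro:oxygen}
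There is an absolute constant $D_0$ such that, if $D\ge D_0$ and \eqref{eq:lambda}
holds, then $\pr(\eta_t\equiv B\text{ on }S)\le1/4$ for all $t\ge12D^4$.
\end{pro}

\begin{proof}
Choose $T\in[12D^4,24D^4]$ such that $t$ is a multiple of $T$, and let $\ell:=D^3$.
Call $(j,n)\in\Z\times\N$ bad if $U_{j\ell}<K/2$ at time $nT$. Call it an error if
$n\ge1$, it is bad, and at least one of $(j\pm1,n-1)$ is not bad. Conditions (1) and (2)
of Lemma~\ref{lem:contour} hold with $k=1$ and $r=3$. We check (3) with
$\cG_n:=\cF_{nT}$.

Condition on $\cG_{n-1}$ and count time from $(n-1)T$. Suppose that $(j',n-1)$ is not
bad, where $|j'-j|=1$; if there is no such $j'$, then $(j,n)$ cannot be an error. Let
$P_s$ be the law at time $s$ of a walk on $\Z$ which starts from $j\ell$, makes unit
steps towards $j'\ell$ at rate $\kappa$, and is absorbed there. Put
$\psi_{j'\ell}:=g_{j'\ell}$, and $\psi_i:=f_i$ for the other sites of this segment. By
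Lemma~\ref{lem:drift}, the inequality $g_i\le f_i$ and the forward equation for $P_s$,
\[
Z_s:=\sum_iP_{T-s}(i)\,\psi_i(\eta_s)+\vartheta\,(T-s),\qquad0\le s\le T,
\]
is a supermartingale. The walk is not absorbed by time $T$ with probability at most
$2^\ell e^{-\kappa T/2}\le e^{-\ell}$. Thus, for large $D$,
\[
Z_0\le2^{-K}+e^{-\ell}+\vartheta T\le26D^52^{-K}.
\]
If $(j,n)$ is an error, then $Z_T=f_{j\ell}(\eta_T)>2^{-K/2}$.

The width of $S$ in the direction $e_1$ is at most $D^2R\le\ell/2$. So the processes
$Z$ attached to indices $j$ which differ by more than $3$ are supported by sets at
distance larger than $3$. By \eqref{eq:product} and Markov's inequality, condition (3)
holds with $\delta^3=26D^52^{-K/2}=26/D$. Lemma~\ref{lem:contour} shows that $(0,t/T)$
is bad with probability $O(D^{-1/3})$.
\end{proof}

\section{Absence of carbon monoxide poisoning}\label{sec:CO}

\subsection{The spread-out case}

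Here the graph contains large cliques, and a clique which contains an $A$ contains no
$B$. This leads to a short argument. Let $h:=\lceil R/2\rceil$ and
\[
Q_j:=\big([0,2h)\times[0,h)^{d-1}\big)\cap\Z^d+jhe_1,\qquad j\in\Z .
\]
Each $Q_j$ is a clique with $q:=2h^d\ge5^{-d}D$ sites, half of which belong to $Q_{j+1}$
and half to $Q_{j-1}$.

\begin{pro}\label{pro:spread}
For every $d\ge1$ there is $R_0$ such that, in the spread-out case, if $R\ge R_0$ and
$\eps\le10^{-6}25^{-d}$, then $\pr(\eta_t\equiv A\text{ on }Q_0)\le1/4$ for all
$t\ge0$.
\end{pro}

\begin{proof}
Let $X_j$ be the number of $A$'s in $Q_j$. Call $(j,n)$ bad if $X_j>q/4$ at time $n/20$.
For $n\ge1$ let $N^+$ and $N^-$ count the changes $0\to A$ and $A\to0$ in $Q_j$ during
$I:=[(n-1)/20,n/20]$. Call $(j,n)$ an error if one of these two counters is not
$(q/40)$-regular.

Suppose that $(j,n)$ is not an error and that one of $(j\pm1,n-1)$ is not bad. Then
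$X_j\le3q/4$ at the beginning of $I$. The intensity of $N^+$ is at most $q$, so
$N^+\le q/8$, and $X_j\le7q/8$ throughout $I$. At any time of $I$ at which $X_j\ge q/8$,
the clique contains no $B$, hence it contains at least $q/8$ vacant sites. For $q\ge16$
these form at least $q^2/128$ ordered pairs. When a dimer lands on such a pair, its first
atom removes an $A$ of $Q_j$ with probability at least $q/(8D)$. The intensity of $N^-$
is then at least
\[
\frac{q^3}{2048\,\eps D^2}\ge100q .
\]
If $X_j\ge q/8$ held throughout $I$, regularity would give $N^-\ge2q$ at the end of $I$.
This is impossible, since $N^-\le q+N^+$. So $X_j<q/8$ at some time of $I$, and therefore
$X_j\le q/4$ at its end. This proves condition (2) of Lemma~\ref{lem:contour}.

Condition (1) is clear. By Lemma~\ref{lem:counter}, condition (3) holds with $k=1$,
$r=8$, $\cG_n=\cF_{n/20}$ and $\delta^3=4e^{-q/320}$. If $(0,n)$ is not bad and
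$(0,n+1)$ is not an error, then $X_0\le3q/8$ on $[n/20,(n+1)/20]$. The probability of
this event tends to $1$ as $R\to\infty$, uniformly in $n$ and $\eps$.
\end{proof}

\subsection{The nearest-neighbor case: good sites}

In the rest of this section $\cN=\{\pm e_1,\dots,\pm e_d\}$, so that $D=2d$ and
$\lambda=2\eps d$. We first fix some absolute constants. For integers $j,n\ge1$ let
\[
\alpha_j:=\tfrac14\,81^{-j},\qquad
\varphi(n):=\max_{1\le j\le n}\min\{j/4,\,n\alpha_j\}.
\]
Since $\varphi(n)\to\infty$, we can choose integers $\tau\ge\tau_0\ge1$ such that
\begin{equation}\label{eq:tau}
\tfrac14\varphi(\tau_0)\ge400,\qquad\alpha_{\tau_0}\varphi(\tau)\ge400 .
\end{equation}
Put $\gamma:=\alpha_{\tau+1}$ and $\eps_0:=\gamma^2/100$. Note that $\gamma\le1/100$
and $6\gamma\tau\le1$. We assume from now on that $\eps\le\eps_0$.

The rate at which an $A$ at $x$ is removed is
\begin{equation}\label{eq:hazard}
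h_t(x):=\frac1\lambda\sum_{z\sim x,\ \eta_t(z)=0}\frac{v(z)}{a(z)} .
\end{equation}
We set $h_t(x):=0$ if $\eta_t(x)\ne A$.

\begin{defn}
Let $m\in\Z$. A site $x$ is \emph{$m$-good} if $\eta_t(x)\ne A$ for some
$t\in[m,m+\tau]$, or if $\int_m^{m+\tau}h_t(x)\,dt\ge10$.
\end{defn}

Every site is $m$-good when $m\le0$. A \emph{star} is a set of the form
\[
\Sigma^\sigma(u):=\{u+\sigma e_i:1\le i\le d\},\qquad u\in\Z^d,\ \sigma=\pm1 .
\]
For a star $\Sigma$ and $s\le t$, let $F_\Sigma(s,t)$ be the fraction of the sites of
$\Sigma$ which are in a state different from $A$ at some time of $[s,t]$. We say that
$\Sigma$ is \emph{$m$-regular} if the following counters, all run until time $m+\tau$,
are $\gamma d$-regular.
\begin{itemize}
\item[(C1)] For each $s\in\frac14\Z\cap[m-\tau,m+\tau)$, the number of changes $0\to A$
in $\Sigma$ after time $s$. At positive times its intensity is the number $c_t(\Sigma)$
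of vacant sites of $\Sigma$ with no neighbor in state $B$.
\item[(C2)] For each $s\in\Z\cap[m-\tau,m)$, the number of sites of $\Sigma$ which were
in state $A$ at time $s$ and have left it at least once since. Its intensity is the sum of
$h_t(z)$ over the sites $z\in\Sigma$ which are in state $A$ throughout $[s,t]$.
\item[(C3)] The number of changes $A\to0$ in $\Sigma$ after time $m$. Its intensity is
$\sum_{z\in\Sigma}h_t(z)$.
\end{itemize}

\begin{lem}\label{lem:star}
Let $\Sigma$ be an $m$-regular star whose sites are $s$-good for all integers
$s\in[m-\tau,m)$, and write $F=F_\Sigma$. Then
\begin{enumerate}
\item $F(t,t)\ge\gamma$ for all $t\in[m,m+\tau)$;
\item for each $j=1,\dots,\tau$, either $F(m,m+\tau-j)\ge1/4$ or $F(m,m)\ge\alpha_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\in[m-\tau,m)$ be an integer. The counter (C2) is at most $d$, so its compensator
is at most $2(1+\gamma)d\le5d/2$. Each site which is in state $A$ throughout
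$[s,s+\tau]$ contributes at least $10$ to this compensator. Hence
\begin{equation}\label{eq:34}
F(s,s+\tau)\ge3/4 .
\end{equation}

Next let $s\in\frac14\Z$ with $m-\tau\le s<t\le m+\tau$, and put
$s':=\min\{s+\frac14,t\}$. A site which is counted in $F(s,s')$ but not in $F(s',s')$
undergoes a change $0\to A$ in $(s,s']$. On this interval the intensity of (C1) is at
most $dF(s,s')$. Regularity gives $F(s,s')\le F(s',s')+\frac12F(s,s')+\gamma$, and so
\[
F(s,t)+\gamma\le F(s,s')+F(s',t)+\gamma\le3\big(F(s',t)+\gamma\big).
\]
By iteration, for every integer $j$,
\begin{equation}\label{eq:persist}
F(s,t)\le81^{j}\big(F(t,t)+\gamma\big)\qquad\text{if }t-s\le j .
\end{equation}

For (1), take $s=\lfloor t\rfloor-\tau$ and $j=\tau+1$. Then \eqref{eq:34} and
\eqref{eq:persist} give $F(t,t)+\gamma\ge3\gamma$. For (2), suppose that
$F(m,m+\tau-j)<1/4$. By \eqref{eq:34} with $s=m-j$ we have $F(m-j,m)\ge1/2$. Then
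\eqref{eq:persist} gives $F(m,m)\ge2\alpha_j-\gamma\ge\alpha_j$.
\end{proof}

\subsection{Propagation along a diagonal}

Fix a site $x$ and a sign $\sigma$. Define the layers $T_0:=\{x\}$ and
$T_{i+1}:=\bigcup_{u\in T_i}\Sigma^\sigma(u)$. For $z\in T_1$ let
\[
w(z):=\one_{\{\eta(z)=0\}}\,
\frac{\#\{y\sim z:\ y\ne x,\ \eta(y)=0\}}{1+\#\{y\sim z:\ y\ne x,\ \eta(y)\ne B\}}
\in[0,1].
\]
When $x$ is in state $A$ and $z$ is vacant, $w(z)=v(z)/(a(z)+v(z))$. Let $N^+$
(respectively $N^-$) be the sum over $z\in T_1$ of the sizes of the upward (respectively
downward) jumps of $w(z)$ after time $m$. No $w(z)$ depends on the state of $x$, and the
state of any other site affects at most two of them. Hence $N^+$ and $N^-$ are counters
on $[m,m+\tau]$.

We say that the triple $(x,\sigma,m)$ is \emph{regular} if $N^+$ and $N^-$ are
$\gamma d$-regular and the stars $\Sigma^\sigma(u)$, $u\in T_0\cup T_1\cup T_2$, are
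$m$-regular. All the counters involved are supported by the ball of radius $3$
around $x$.

\begin{lem}\label{lem:key}
Suppose that $(x,\sigma,m)$ is regular and that the sites of $T_1\cup T_2\cup T_3$ are
$s$-good for all integers $s\in[m-\tau,m)$. Then $x$ is $m$-good.
\end{lem}

\begin{proof}
Suppose not. Then $m>0$, and we count time from $m$. Thus $x$ is in state $A$
throughout $[0,\tau]$, no site of $T_1$ is in state $B$ during this interval, and
\begin{equation}\label{eq:small}
\int_0^\tau h_t(x)\,dt<10 .
\end{equation}
Write $F_u$ and $c_t(u)$ for the quantities attached to the star $\Sigma^\sigma(u)$.
Lemma~\ref{lem:star} applies to this star for every $u\in T_0\cup T_1\cup T_2$. We shall
obtain incompatible bounds for
\[
X:=\frac1d\sum_{z\in T_1}\int_0^\tau\one_{\{\eta_t(z)=0\}}\,F_z(t,t)\,dt .
\]

\smallskip
\noindent\textbf{Step 1.} \emph{Few $A$'s are created in $T_1$ and $T_2$.}
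Let $u\in T_0\cup T_1$ be in state $A$ at a time $t\in[0,\tau)$, and let
$y\in\Sigma^\sigma(u)$ be one of the sites counted by $c_t(u)$. Since $y$ has no $B$
neighbor, Lemma~\ref{lem:star}(1) gives $v(y)\ge dF_y(t,t)\ge\gamma d$. By
\eqref{eq:hazard} and $a(y)\le2d$,
\begin{equation}\label{eq:fast}
c_t(u)\le\frac{4\eps d}{\gamma}\,h_t(u).
\end{equation}
Let $N_u$ be the number of changes $0\to A$ in $\Sigma^\sigma(u)$ during $(0,\tau]$. By
\eqref{eq:small} and \eqref{eq:fast} we have $\int_0^\tau c_t(x)\,dt\le\gamma d$, so that
\begin{equation}\label{eq:Nx}
N_x\le3\gamma d .
\end{equation}
It follows that at most $d+3\gamma d$ changes $A\to0$ occur in $T_1$. The regularity of
(C3) then gives $\sum_{z\in T_1}\int_0^\tau h_t(z)\,dt\le3d$.

For $z\in T_1$ we use \eqref{eq:fast} when $z$ is in state $A$, and $c_t(z)\le v(z)$
when $z$ is vacant. By \eqref{eq:hazard}, the sum of $v(z)$ over the vacant sites of
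$T_1$ is at most $4\eps d^2h_t(x)$. Therefore
\[
\sum_{z\in T_1}\int_0^\tau c_t(z)\,dt\le\frac{12\eps d^2}\gamma+40\eps d^2\le\gamma d^2,
\]
and by regularity
\begin{equation}\label{eq:Nz}
\sum_{z\in T_1}N_z\le3\gamma d^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{$X\ge399$.}
The function $t\mapsto F_z(0,t)$ is nondecreasing. Hence Lemma~\ref{lem:star}(2) implies
\[
\int_{\tau-n}^\tau F_z(0,t)\,dt\ge\varphi(n)\qquad(z\in T_1,\ n=1,\dots,\tau).
\]
Let $\theta_z:=\inf\{t\ge0:\eta_t(z)\ne A\}$, and apply Lemma~\ref{lem:star}(2) to the
star $T_1$ with $j=\tau_0$. Either at least $d/4$ of its sites have
$\theta_z\le\tau-\tau_0$, or at least $\alpha_{\tau_0}d$ of them have $\theta_z=0$. In
both cases \eqref{eq:tau} gives
\[
\frac1d\sum_{z\in T_1}\int_0^\tau\one_{\{\theta_z\le t\}}\,F_z(0,t)\,dt\ge400 .
\]
Apart from at most $N_x$ exceptions, each $z\in T_1$ is vacant throughout
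$[\theta_z,\tau]$. Also $F_z(t,t)\ge F_z(0,t)-N_z/d$. By \eqref{eq:Nx} and
\eqref{eq:Nz} we get $X\ge400-6\gamma\tau\ge399$.

\smallskip
\noindent\textbf{Step 3.} \emph{$X\le332$.}
Fix a time in $[0,\tau]$ and a vacant site $z\in T_1$. Write $a,b,v,w$ for
$a(z),b(z),v(z),w(z)$ and let $n:=a+v$. Then $a\ge1$ and $w=v/n$.

Let $y$ be a neighbor of $z$ in state $B$. If $z+s$ is in state $A$, where $s\in\cN$,
then $y+s$ is adjacent both to $y$ and to $z+s$, so it must be vacant. Hence
$v(y)\ge a$, and $y$ becomes vacant at rate at least $a/D$. Such a transition changes no
other site, and it increases $w$ by $a/(n(n+1))\ge a/(2n^2)$. So the contribution of $z$
to the intensity of $N^+$ is at least
\[
\frac{ba^2}{2Dn^2}=\frac b{2D}(1-w)^2\ge\frac b{2D}-w\ge\frac{b+v}{2D}-\frac32w
\ge\frac14F_z(t,t)-\frac32w .
\]

We turn to the downward jumps. The site $z$ cannot turn into $B$, because it is adjacent
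to $x$ and the lattice has no triangles. It turns into $A$ at rate at most $1$, and then
the loss is $w$. Each of its $v$ vacant neighbors becomes occupied at rate at most
$1+1/\eps$, and no transition occupies two of them. The loss is $1/n$ if the neighbor
turns into $A$, and $a/(n(n-1))\le1/n$ if it turns into $B$. A simultaneous change
$A\to0$ at another site can only increase $w$. So the contribution of $z$ to the
intensity of $N^-$ is at most $(2+1/\eps)w$. Sites of $T_1$ in state $A$ contribute
nothing to it.

By \eqref{eq:hazard} we have $\sum_{z\in T_1}w(z)\le\lambda h_t(x)$, so the time integral
of this sum is at most $20\eps d$. Consequently the compensators of $N^\pm$ at time
$\tau$ satisfy
\[
\Lambda^+\ge dX/4-30\eps d,\qquad\Lambda^-\le20d+40\eps d .
\]
On the other hand $N^+\le N^-+d$, because each $w(z)$ stays in $[0,1]$. By regularity,
\[
\Lambda^+\le2N^++2\gamma d\le2d+4\Lambda^-+4\gamma d .
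\]
Thus $X\le4(82+190\eps+4\gamma)\le332$, which contradicts Step 2.
\end{proof}

\begin{pro}\label{pro:nn}
There is an absolute constant $d_0$ such that, in the nearest-neighbor case, if
$d\ge d_0$ and $\eps\le\eps_0$, then
$\pr(\eta_t\equiv A\text{ on }\{e_1,\dots,e_d\})\le1/4$ for all $t\ge0$.
\end{pro}

\begin{proof}
Let $I_n:=\Z\cap((n-1)\tau,n\tau]$. Call $(x,n)\in\Z^d\times\N$ bad if $x$ fails to be
$m$-good for some $m\in I_n$. Call it an error if some triple $(x',\sigma,m)$ with
$|x'-x|\le3\tau$ and $m\in I_n$ is not regular. We apply Lemma~\ref{lem:contour} with
$k=d$, $r=6\tau+9$ and $\cG_n:=\cF_{(n+1)\tau}$. Condition (1) is clear.

Let $(x,n)$ be bad but not an error, and fix $\sigma$. Choose $m\in I_n$ such that $x$ is
not $m$-good. By Lemma~\ref{lem:key} there are an integer $m'\in[m-\tau,m)$ and a site
$x'$ which is not $m'$-good, with $|x'-x|\le3$ and $\sigma\pi(x'-x)\ge1$. If $m'\in I_n$
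we repeat the argument from $(x',m')$. After at most $\tau$ applications the time index
lies in $I_{n-1}$. We have then found a bad point $(x^\sigma,n-1)$ with
$|x^\sigma-x|\le3\tau$ and $\sigma\pi(x^\sigma-x)\ge1$. This is condition (2).

Whether $(x,n)$ is an error is decided by at most $d^{C}$ counters, where $C$ is an
absolute constant and $d\ge2$. They are supported by the ball of radius $3\tau+3$ around
$x$, and their intervals lie in $[(n-2)\tau,(n+1)\tau]$. By Lemma~\ref{lem:counter},
condition (3) holds with $\delta^3=2d^Ce^{-\gamma d/8}$. Since $r$ does not depend on
$d$, every point is bad with probability at most $d^{C'}e^{-\gamma d/24}$, for another
absolute constant $C'$.

Finally let $m:=\lfloor t\rfloor$. A union bound and Lemma~\ref{lem:counter} show that
the star $\{e_1,\dots,e_d\}$ satisfies the hypotheses of Lemma~\ref{lem:star} with a
probability which tends to $1$ as $d\to\infty$, uniformly in $t$ and $\eps$. Part (1) of
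that lemma completes the proof.
\end{proof}

\section{Stationary measures}\label{sec:stationary}

Let $\nu$ be a translation invariant stationary probability measure, and let
$\rho:=\nu(\eta(0)=0)$. The number of $A$'s minus the number of $B$'s increases by one
whenever an $A$ is dropped, and decreases by one whenever a $B$ is dropped. Apply $\cL$
to this difference in a box of side $n$. The result is the sum of $1-v(x)/\lambda$ over
the vacant sites of the box, up to a term $O(n^{d-1})$. Integrating, dividing by $n^d$ and
letting $n\to\infty$ we obtain the balance equation
\begin{equation}\label{eq:balance}
\int\one_{\{\eta(0)=0\}}\,v(0)\,d\nu=\lambda\rho .
\end{equation}

\begin{lem}\label{lem:coex}
If there is a translation invariant stationary probability measure with $\rho>0$, then
there is coexistence.
\end{lem}

\begin{proof}
The two poisoned states are the only configurations without vacancies, and they are
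absorbing. Conditioning on their complement we get a translation invariant stationary
measure $\nu$ under which there are vacancies almost surely. By translation invariance,
any local pattern occurs either nowhere or infinitely often, almost surely.

Fix $t>0$ and a site $x$. In each of the following statements we require that, apart from
the clock mentioned, no clock within distance $4$ of $x$ rings in $[0,t]$.
\begin{enumerate}
\item If $x$ is vacant and its clock rings $D+1$ times, then $\eta_t(x)=A$.
\item If $x$ is in state $B$, then $\eta_t(x)=B$.
\item If $x\sim x'$ are vacant and the clock of $(x,x')$ rings $D+1$ times, then $x$ or
$x'$ is in state $B$ at time $t$.
\end{enumerate}
These requirements on the clocks have positive probability and are independent for
distant sites. By (1) and stationarity, there are infinitely many $A$'s $\nu$-almost
surely.

Let $E$ be the set of configurations without $B$'s. By (2), the restriction of $\nu$ to
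$E^c$ evolves into a measure carried by $E^c$, which is dominated by $\nu$ and has mass
$\nu(E^c)$. So this restriction is stationary, and so is the restriction to $E$. If
$\nu(E)>0$, then \eqref{eq:balance} applied to $\nu(\cdot\,|\,E)$ shows that adjacent
vacancies occur with positive probability under this measure. By (3) it is not stationary,
a contradiction. Hence $\nu(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $p_0:=\eps_0$ in the nearest-neighbor case and $p_0:=10^{-6}25^{-d}$ in the
spread-out case. Under \eqref{eq:window} we have $p/2\le\eps\le p\le p_0$. Moreover
$\eps^2D\ge350^2\log D\ge6400K$, so \eqref{eq:lambda} holds.

Let $\Delta$ be a box which contains $S$ and the set appearing in
Proposition~\ref{pro:nn} or in Proposition~\ref{pro:spread}, as appropriate. If $\Delta$
contains no vacancy, then all its sites are in the same state. By these propositions and
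Proposition~\ref{pro:oxygen}, this has probability at most $1/2$ when $D$ is large and
$t\ge12D^4$. By translation invariance,
\[
\pr(\eta_t(0)=0)\ge\frac1{2|\Delta|}\qquad\text{for all }t\ge12D^4 .
\]
Any weak limit point of the time averages of the laws of $\eta_t$ is stationary
\cite[Proposition I.1.8]{Lig}, is translation invariant, and has $\rho\ge1/(2|\Delta|)$.
Lemma~\ref{lem:coex} now applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nec}]
Let $\nu$ be a measure as in the definition of coexistence. With positive probability the
origin is vacant and has an occupied neighbor. Hence \eqref{eq:balance} gives $\lambda<D$,
that is, $p<2/3$.

For the lower bound, consider the graph induced by the vacant sites of a box of side $n$.
Let $\Phi$ be the number of its vertices left uncovered by a maximum matching. Adding or
deleting a vertex changes $\Phi$ by one. Away from the boundary of the box the transitions
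act as follows.
\begin{itemize}
\item An $A$ dropped on an isolated vertex either deletes it or creates a new vertex which
can be matched with it. So $\Phi$ decreases by one. An $A$ dropped on any other vertex
increases $\Phi$ by at most one.
\item A dimer increases $\Phi$ by at most two. It does not increase $\Phi$ if it lands on
an edge which belongs to some maximum matching. Indeed, each endpoint is either deleted or
can be matched with the new vacancy which it creates.
\end{itemize}
Let $n_0$, $n_1$ and $e$ be the numbers of isolated vertices, of non-isolated vertices and
of edges. Every non-isolated vertex is covered by some maximum matching: if it is
uncovered, then its neighbors are covered, and we can exchange one edge. So at least
$n_1/2$ edges belong to maximum matchings, and
\[
\cL\Phi\le-n_0+n_1+\frac2\lambda\Big(e-\frac{n_1}2\Big)+O(n^{d-1}).
\]
Let $\rho_1:=\nu(\eta(0)=0,\ v(0)\ge1)$, which is positive by \eqref{eq:balance}.
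Integrate, divide by $n^d$, let $n\to\infty$ and use \eqref{eq:balance} for the term
$2e/\lambda$. We obtain
\[
0\le-(\rho-\rho_1)+\rho_1+\rho-\rho_1/\lambda=(2-1/\lambda)\rho_1 .
\]
Thus $\lambda\ge1/2$, which is equivalent to $p\ge1/(D+1)$.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{th:main} and Proposition~\ref{pro:nec} show that, on the lattices
considered, coexistence fails for small $p$, holds on an interval, and fails again for
large $p$. We have not tried to optimize the constants. Because of \eqref{eq:tau}, the
value of $p_0$ in the nearest-neighbor case is extremely small and $d_0$ is extremely
large. The existence of a reactive phase on the nearest-neighbor lattice $\Z^2$ remains
open; there Proposition~\ref{pro:nec} confines it to $1/5\le p<2/3$.

For large degree, the infimum of the values of $p$ with coexistence lies between
$1/(D+1)$ and $700\sqrt{\log D/D}$. We expect its order to be $1/D$, since on this scale
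a vacancy branches at a rate comparable to the rate at which it annihilates with its
parent. The square root comes from Lemma~\ref{lem:drift}, which allows an arbitrary
configuration outside the cell.

Since no monotonicity in $p$ is available, we do not know whether the set of parameters
with coexistence is an interval. The uniqueness of the reactive stationary measure, and
the discontinuity of the upper transition seen in simulations, are also left open by our
arguments.

\end{document}
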